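# A short proof of the consistency strength of the failure of amenable C-sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernandes proved that a regular uncountable cardinal with no amenable C-sequence is equiconsistent with an inaccessible $\kappa$ that is $\Pi^1_\xi$-indescribable for all $\xi<\kappa^+$. We give a short, self-contained proof. The lower bound comes from a quantifier elimination: infinitary second-order truth in $L$ becomes first-order in a predicate from $V$. The upper bound uses one iteration of fast club forcing and one master condition.

## 1. Introduction

Let $\kappa$ be regular and uncountable. A *C-sequence* on $S\subseteq\kappa$ is a sequence $\langle C_\beta:\beta\in S\rangle$ with $C_\beta$ club in $\beta$ for limit $\beta$, $C_0=\varnothing$, and $C_{\alpha+1}=\{\alpha\}$. A club $D\subseteq\kappa$ *captures* $\beta\in S$ if $D\cap\beta\subseteq C_\beta$. The sequence is *amenable* if every club captures only a nonstationary set, and *strongly amenable* if every club captures only a bounded set. Let $\mathcal A_\kappa$ and $\mathcal{SA}_\kappa$ be the families of sets carrying such sequences.

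- $\mathsf{NAC}(\kappa)$ says that $\kappa$ is regular and uncountable and $\kappa\notin\mathcal A_\kappa$.
- $\mathsf H(\kappa)$ says that $\kappa$ is inaccessible and $\Pi^1_\xi$-indescribable for every $\xi<\kappa^+$, in the sense of Cody [C].

Inamdar and Rinot [IR] showed that $\mathsf{NAC}(\kappa)$ follows from ineffability and implies weak compactness in $L$. They conjectured that it implies ineffability in $L$. Ben-Neria and Zhang [BZ, Question 5.5] asked whether it is equiconsistent with an ineffable cardinal. Fernandes determined the exact strength.

**Main Theorem** ([F]). *The theories $\mathsf{ZFC}+\exists\kappa\,\mathsf{NAC}(\kappa)$ and $\mathsf{ZFC}+\exists\kappa\,\mathsf H(\kappa)$ are equiconsistent.*

It follows at once from the next two theorems, also due to Fernandes. We reprove both in full.

**Theorem A.** *Suppose $\mathsf{NAC}(\kappa)$. Then $\kappa$ is inaccessible in $L$, and:*

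1. *Suppose that some constructible $T\subseteq\kappa$ with $T\notin\mathcal A_\kappa$ is not ineffable in $L$. Then for all $\xi<(\kappa^+)^L$, every constructible $S\subseteq\kappa$ that is not $\Pi^1_\xi$-indescribable in $L$ belongs to $\mathcal{SA}_\kappa$.*
2. *In $L$, either $\kappa$ is ineffable or $\mathsf H(\kappa)$ holds. In both cases $L\models\mathsf H(\lambda)$ for some $\lambda\le\kappa$.*

**Theorem B.** *If $\mathsf H(\kappa)$, then in a set-forcing extension $\kappa$ is weakly compact and $\mathsf{NAC}(\kappa)$ holds.*

**What is new.** To my knowledge, [F] contains the only previous proof. Its lower bound is a simultaneous transfinite induction on several assertions about indescribability ideals and $\Pi^1_\xi$-clubs. It uses least correct levels of $L$, their traces and direct limits, composition laws for restricted formulas, and Cody's theory of higher clubs. We need none of these. Instead we prove a quantifier elimination theorem (Theorem 7), whose one substantial step concerns only first-order formulas.

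The upper bound in [F] uses a Hauser-type embedding theorem for infinitary formulas, an infinitary translation of the forcing relation, a lottery preparation, and a lifting argument. We use a single iteration whose stages form a first-order inductive definition. It therefore reflects directly to one of its own initial segments (Lemma 11).

From [C] we take only the definitions and the fact that restrictions are defined on a club. Everything else beyond textbook set theory is proved here.

**Borrowed ideas.** The coherence of least counterexamples goes back to Jensen [Jen], and is used in [BW] and [F]. Lemma 6 combines Jensen's $\diamondsuit^*$ argument with [IR, Proposition 4.9]; its case $P=\varnothing$ is essentially the starting point of the induction in [F]. The plan of iterating $\kappa^+$ times while preserving weak compactness is from [F], as is Lemma 8, proved there for Hechler forcing. Fast club forcing is Jensen's, and master conditions are Silver's. Lemma 11 is in the style of Magidor's small embeddings; see [HLN].

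## 2. Diagonal formulas

Let $\kappa$ be inaccessible. We recall the formulas of [C], which we call *Cody formulas*.

- The $\Pi^1_0$ and $\Sigma^1_0$ formulas are the first-order formulas over $(V_\kappa,\in)$, with free second-order variables and parameters of both orders.
- A $\Pi^1_{\xi+1}$ formula is a $\Sigma^1_\xi$ formula preceded by finitely many universal second-order quantifiers.
- For limit $\xi<\kappa^+$, a $\Pi^1_\xi$ formula is $\bigwedge_{\zeta<\xi}\varphi_\zeta$, where $\varphi_\zeta\in\Pi^1_\zeta$. Only finitely many free variables and second-order parameters may occur.

The classes $\Sigma^1_\xi$ are dual. For limit $\xi<\kappa^+$ fix a surjection $b_\xi:\kappa\to\xi$, bijective if $\xi\ge\kappa$.

The *restriction* $\varphi|_\alpha$ is obtained by intersecting the second-order parameters with $V_\alpha$ and keeping, in each conjunction or disjunction of length $\xi\ge\kappa$, only the terms with index in $b_\xi[\alpha]$, reindexed in order. It is defined, meaning that it is a formula over $V_\alpha$, for all regular $\alpha$ in a club. A set $S\subseteq\kappa$ is *$\Pi^1_\xi$-indescribable* if for every $\Pi^1_\xi$ sentence $\varphi$ true in $V_\kappa$, there is a regular $\alpha\in S$ such that $\varphi|_\alpha$ is defined and true in $V_\alpha$.

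A syntax without levels is more convenient. The *diagonal formulas* are generated from first-order formulas, with second-order variables and second-order parameters, by three operations:
$$\neg\varphi,\qquad \exists X\varphi,\qquad \mathop{\triangle}_{i<\kappa}\varphi_i .$$
In the last one, the $\varphi_i$ together have finitely many free variables.

To evaluate a diagonal formula *at* an inaccessible $\alpha\le\kappa$, work over $V_\alpha$, intersect the parameters with $V_\alpha$, let $X$ range over all subsets of $V_\alpha$, and read $\triangle_i\varphi_i$ as "$\varphi_i$ holds for all $i<\alpha$". Finite and countable conjunctions are special cases of $\triangle$.

A Cody formula is evaluated at $\alpha<\kappa$ through its restriction. Two formulas are *equivalent* if they agree under all assignments at $\kappa$ and at all inaccessibles in some club.

**Lemma 1.**

(a) *Every Cody formula is equivalent to a diagonal formula, and conversely.*

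(b) *$\mathsf H(\kappa)$ holds iff every diagonal sentence true at $\kappa$ is true at stationarily many inaccessibles below $\kappa$.*

*Proof.* (a) All three operations respect equivalence; for $\triangle$, take a diagonal intersection of clubs. A first-order parameter $a$ can be replaced by the second-order parameter $\{a\}$, and $\bigwedge_{\zeta<\xi}\varphi_\zeta$ is equivalent to $\triangle_i\varphi_{b_\xi(i)}$. This gives the first direction, by induction.

Conversely, we show that Cody formulas are closed under the three operations, up to equivalence. For $\neg$, dualize. A dummy quantifier turns a $\Sigma$ formula into a $\Pi$ formula. This handles $\exists X$, and in $\triangle_i\varphi_i$ it lets us assume that each $\varphi_i$ is a $\Pi$ formula. Merge the second-order parameters $P_{i,n}$ of the $\varphi_i$ into the single parameter $\{(i,n,x):x\in P_{i,n}\}$, which $\varphi_i$ reads using the first-order parameter $i$.

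Every $\Pi^1_\zeta$ contains a tautology. If $\xi>\zeta$ is a limit, a $\Pi^1_\zeta$ formula is equivalent to the $\Pi^1_\xi$ conjunction having it in place $\zeta$ and tautologies elsewhere. So we may assume that $\varphi_i\in\Pi^1_{\zeta_i}$ with the $\zeta_i$ distinct. Take a limit $\xi<\kappa^+$ above them all, and form the $\Pi^1_\xi$ conjunction with $\varphi_i$ in place $\zeta_i$ and tautologies elsewhere. It is equivalent to $\triangle_i\varphi_i$, because $\{i:\zeta_i\in b_\xi[\alpha]\}=\alpha$ for club many $\alpha$.

(b) By (a), it suffices to show that under $\mathsf H(\kappa)$ a true $\Pi^1_\xi$ sentence $\varphi$ reflects to a regular point of any given club $C$ of uncountable strong limit cardinals. Conjoin "$C$ is unbounded" to each level-$0$ constituent of $\varphi$. The result is a true $\Pi^1_\xi$ sentence, so it reflects to some regular $\alpha$. Since no negation occurs above level $0$, the set $C\cap\alpha$ must be unbounded in $\alpha$. Hence $\alpha\in C$ and $V_\alpha\models\varphi|_\alpha$. ∎

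## 3. The lower bound

Throughout this section assume $\mathsf{NAC}(\kappa)$. Call the members of $\mathcal{SA}_\kappa$ *null*. Thus $\kappa$ is not null.

### 3.1. Preliminaries

**Lemma 2** ([IR], [F]). *Null sets are closed under subsets, finite unions and diagonal unions. Nonstationary sets are null, and so is the set of singular ordinals.*

*Proof.* Subsets and finite unions are clear. Let $D$ be any club. It captures only boundedly many successors, so we consider limit $\beta>\min D$.

Suppose $\beta\in S_i$ for some $i<\beta$, where $\vec C^{\,i}$ witnesses that $S_i$ is null. Choose such an $i$ and put $C_\beta=C^i_\beta\setminus(i+1)$. If $D$ captures $\beta$, then $i<\min D$ and $D\cap\beta\subseteq C^i_\beta$. This bounds $\beta$.

If $\beta$ lies outside a given club $E$, let $C_\beta$ be a final segment of $\beta$ disjoint from $E$. Then $D$ captures no $\beta>\min(D\cap E)$.

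For singular $\beta$, choose $C_\beta$ with $\operatorname{otp}C_\beta<\min C_\beta$. If $D$ captures $\beta$, then $\operatorname{otp}(D\cap\beta)<\min D$, which bounds $\beta$. ∎

So the regular cardinals are stationary in $\kappa$. Let $B$ be the set of weakly inaccessible $\beta\le\kappa$. Then $\kappa\in B$, the set $\kappa\setminus B$ is null, and each $\beta\in B$ is inaccessible in $L$, with $(V_\beta)^L=L_\beta$. We say that a statement holds **for most $\beta$** if it holds for $\beta=\kappa$ and for all $\beta\in B$ outside a null set.

Write $Z|\alpha=Z\cap L_\alpha$ and $(L_\alpha;Z_1,\dots,Z_n)=(L_\alpha,\in,Z_1|\alpha,\dots,Z_n|\alpha)$. We code a tuple or sequence $\langle Z_i\rangle$ by $\{(i,z):z\in Z_i\}$. This coding commutes with restriction to limit $\alpha$.

We need two standard facts about $L$.

**Lemma 3.** *Let $\beta\in B$.*

(a) *For each constructible $Z\subseteq L_\beta$ there are, in $L$, an enumeration $\langle Z_i:i<\beta\rangle$ of $\{Y\subseteq L_\beta:Y\le_L Z\}$ and a club $C\subseteq\beta$ with the following property. If $\alpha\in C$, $Y\subseteq L_\alpha$ and $Y\le_L Z|\alpha$, then $Y=Z_i|\alpha$ for some $i<\alpha$.*

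(b) *There is a first-order sentence $\chi$, independent of $\beta$, such that for arbitrary $X,Y\subseteq L_\beta$, if $(L_\beta;X,Y)\models\chi$ then $X\in L$. Conversely, for each constructible $X\subseteq L_\beta$ there is a constructible $Y$ with $(L_\beta;X,Y)\models\chi$.*

*Proof.* (a) Work in $L$. Since $Z\in L_{\beta^+}$, such an enumeration exists, possibly with repetitions. For club many $\alpha$ there is $M\prec L_{\beta^+}$ containing $\beta$, $Z$ and the enumeration, with $M\cap L_\beta=L_\alpha$. The collapse of $M$ sends these objects to $\alpha$, $Z|\alpha$ and $\langle Z_i|\alpha:i<\alpha\rangle$. By condensation its range is a level of $L$, hence an initial segment of $<_L$. The property follows by elementarity.

(b) Let $\sigma$ be a sentence whose transitive models are the limit levels of $L$ [Jec, Chapter 13]. Let $\chi$ say that $Y$ codes a binary relation $E$ and a function $f$ on the universe such that:

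- the universe with $E$ satisfies Extensionality and $\sigma$;
- the $E$-predecessors of $f(x)$ are the $f(y)$ with $y\in x$;
- some point has $f[X]$ as its set of $E$-predecessors;
- for every nonempty set $a$, $E\cap a^2$ is a set and $a$ has an $E$-minimal element.

If $X\in L$, choose a limit $\eta\in(\beta,(\beta^+)^L)$ with $X\in L_\eta$ and a constructible bijection $h:L_\beta\to L_\eta$. Let $E$ be the pullback of $\in$, and let $f=h^{-1}{\restriction}L_\beta$.

Now suppose $\chi$ holds. As $\beta$ is regular, an infinite $E$-descending sequence would lie in some $a\in L_\beta$. Then the constructible relation $E\cap a^2$ would be ill-founded in $L$, contradicting the last clause. So $(L_\beta,E)$ collapses to a level of $L$. The collapse sends $f(x)$ to $x$, so this level contains $X$. ∎

### 3.2. Least witnesses

Let $P\subseteq L_\kappa$ be **arbitrary**, not necessarily constructible. For $\beta\in B$, the set
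$$C_P(\beta,Z)=\{\alpha<\beta:(L_\alpha;P,Z)\prec(L_\beta;P,Z)\}$$
is a club of limit ordinals in $\beta$.

Fix a first-order sentence $\psi$. Say that $A$ is *solvable at $\beta$* if $(L_\beta;P,A,X)\models\psi$ for some constructible $X\subseteq L_\beta$.

A *witness for $A$ at* a limit ordinal $\alpha$ is a set $W\subseteq L_\alpha$ coding a pair $(X,Y)$ such that
$$(L_\alpha;P,A,X)\models\psi\quad\text{and}\quad(L_\alpha;X,Y)\models\chi .$$
This is a first-order property of $(L_\alpha;P,A,W)$. If there is a constructible witness, let $W$ be the $<_L$-least one and put
$$M(\alpha,A)=(L_\alpha;P,A,W).$$
With $P$ and $\psi$ fixed, this structure depends only on $\alpha$ and $A|\alpha$. Assertions about $M(\alpha,A)$ are understood to include its existence.

**Lemma 4.** *Let $\beta\in B$ and let $A\subseteq L_\beta$ be constructible.*

(a) *If $A$ is solvable at $\beta$, there is a constructible $Z\subseteq L_\beta$ such that $M(\alpha,A)\prec M(\beta,A)$ for all $\alpha\in C_P(\beta,Z)$.*

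(b) *If the structures $M(\alpha,A)$, for $\alpha$ in an unbounded subset of $\beta$, form an elementary chain, then $A$ is solvable at $\beta$.*

*Proof.* (a) By Lemma 3(b) there is a least constructible witness $W$ at $\beta$. Apply Lemma 3(a) to $W$ to get $\langle W_i:i<\beta\rangle$ and $C$. Let $Z$ code $A$, $W$, $\langle W_i\rangle$ and $C$. The following statement is first-order and true in $(L_\beta;P,Z)$:

> $C$ is unbounded, $W$ is a witness, and every $W_i$ that is a witness equals $W$.

So it holds at each $\alpha\in C_P(\beta,Z)$. Then $\alpha\in C$, and by the choice of $C$, the set $W|\alpha$ is the least constructible witness at $\alpha$. Hence $M(\alpha,A)=(L_\alpha;P,A,W)\prec M(\beta,A)$.

(b) The union of the chain has the form $(L_\beta;P,A,W)$. By elementarity $W$ is a witness, coding some $(X,Y)$. By Lemma 3(b), $X\in L$. ∎

**Lemma 5.** *Let $P\subseteq L_\kappa$. Suppose a first-order sentence holds in $(L_\kappa;P,X)$ for all constructible $X$. Then for most $\beta$ it holds in $(L_\beta;P,X)$ for all constructible $X$.*

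*Proof.* Let $\psi$ be its negation and let $A=\varnothing$. For each $\beta\in B\cap\kappa$ at which $A$ is solvable, let $C_\beta$ be the club given by Lemma 4(a). Suppose a club $D$ captures unboundedly many such $\beta$. Any two points of $D$ then lie in a common $C_\beta$, so the $M(\alpha,A)$, $\alpha\in D$, form an elementary chain. By Lemma 4(b), $A$ is solvable at $\kappa$, a contradiction. So the sequence is strongly amenable. ∎

### 3.3. Quantifier elimination

Let $\Theta$ be the following first-order sentence about $(L_\beta;Q,A)$:
$$\exists\gamma\ \forall\alpha,\alpha'\ \bigl(\gamma<\alpha<\alpha'\ \rightarrow\ (\alpha,\alpha',A\cap L_{\alpha'})\in Q\bigr).$$

Suppose $D\subseteq\kappa$, and $N(\alpha,A)$ is a partially defined assignment of structures depending only on $\alpha$ and $A|\alpha$. Let $Q$ consist of the triples $(\alpha,\alpha',A)$, with $\alpha<\alpha'<\kappa$ and $A\subseteq L_{\alpha'}$ constructible, for which
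$$\alpha,\alpha'\in D\ \Longrightarrow\ N(\alpha,A)\prec N(\alpha',A).$$
Then $Q\subseteq L_\kappa$. Whenever $\beta\in B$, $\sup(D\cap\beta)=\beta$, and $A\subseteq L_\beta$ is constructible, we have
$$(L_\beta;Q,A)\models\Theta\iff\text{the }N(\alpha,A)\text{ form an elementary chain along a tail of }D\cap\beta.\tag{$*$}$$

**Lemma 6.** *Let $T$ be as in Theorem A(1). For every $P\subseteq L_\kappa$ there is a club $D\subseteq\kappa$ such that the following holds for most $\beta$: the set $D\cap\beta$ is unbounded in $\beta$, and for every constructible $Z\subseteq L_\beta$, a tail of $D\cap\beta$ lies in $C_P(\beta,Z)$.*

*Proof.* Work first in $L$. Since $T$ is not ineffable, there are sets $a_\beta\subseteq\beta$, $\beta\in T$, such that no $a\subseteq\kappa$ satisfies $a\cap\beta=a_\beta$ for stationarily many $\beta\in T$. For each $Z\subseteq L_\kappa$, the set
$$S_Z=\{\beta\in T:a_\beta\le_L Z|\beta\}$$
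is nonstationary. Otherwise Lemma 3(a) and Fodor's lemma would give one $i$ such that $a_\beta=Z_i|\beta$ stationarily often.

Return to $V$. For $\beta\in T\cap B$, let $C_\beta$ be a diagonal intersection of the at most $\beta$ clubs $C_P(\beta,Y)$ with $Y\subseteq L_\beta$ and $Y<_L a_\beta$. On $T\setminus B$ use a strongly amenable sequence. Since $T\notin\mathcal A_\kappa$, some club $D$ captures a stationary set $U\subseteq T\cap B$.

Let $Z\subseteq L_\kappa$ be constructible. For $\beta\in(U\cap C_P(\kappa,Z))\setminus S_Z$ we have $Z|\beta<_L a_\beta$. So there is $\gamma<\beta$ with
$$D\cap(\gamma,\beta)\subseteq C_P(\beta,Z)\subseteq C_P(\kappa,Z).$$
By Fodor's lemma, one $\gamma$ works for unboundedly many $\beta$. This proves the conclusion at $\kappa$.

Now apply $(*)$ to $N(\alpha,Z)=(L_\alpha;P,Z)$. When $\beta\in B$ is a limit point of $D$, a tail of $D\cap\beta$ lies in $C_P(\beta,Z)$ iff $(L_\beta;Q,Z)\models\Theta$. Lemma 5, applied to the predicate $Q$, gives the conclusion for most $\beta$. ∎

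**Theorem 7.** *Let $T$ be as in Theorem A(1). For every diagonal formula $\varphi$ of $L$ there is $Q\subseteq L_\kappa$ such that, for most $\beta$, every constructible $A\subseteq L_\beta$ satisfies*
$$L\models\text{“}\varphi(A)\text{ holds at }\beta\text{”}\iff(L_\beta;Q,A)\models\Theta .$$
*Here $A$ codes the assignment to the free variables.*

*Proof.* Call a property of $(\beta,A)$ *tame* if it is equivalent in this sense to $(L_\beta;Q,A)\models\Theta$ for some $Q$.

For any $P$ and $\psi$, the property "$A$ is solvable at $\beta$" is tame. To see this, take $D$ from Lemma 6, and let $\beta$ satisfy its conclusion. By Lemma 4, $A$ is solvable at $\beta$ iff the $M(\alpha,A)$ form an elementary chain along a tail of $D\cap\beta$. Now apply $(*)$.

In particular, taking $\psi$ not to mention $X$, every first-order property of $(L_\beta;P,A)$ is tame, for every $P$.

Now induct on $\varphi$. First-order formulas and negations are covered by the previous sentence. If $Q$ works for $\varphi$, then for most $\beta$ the formula $\exists X\varphi$ expresses solvability for $P=Q$ and a suitable $\psi$. So it is tame.

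Finally, suppose $Q_i$ works for $\varphi_i$ outside the null set $S_i$. Outside the diagonal union of the $S_i$, the formula $\triangle_i\varphi_i$ holds of $A$ at $\beta$ iff $(L_\beta;Q_i,A)\models\Theta$ for all $i<\beta$. This is first-order in a predicate coding $\langle Q_i:i<\kappa\rangle$, hence tame. ∎

**Proof of Theorem A.** We have seen that $\kappa$ is inaccessible in $L$.

(1) In $L$, let $\varphi$ be a true $\Pi^1_\xi$ sentence that reflects to no point of $S$. Apply Lemma 1(a) in $L$, and then Theorem 7, to get $Q$. Since $\Theta$ holds in $(L_\kappa;Q,\varnothing)$, it holds in $(L_\beta;Q,\varnothing)$ for all large $\beta\in B$. So $\varphi$ reflects in $L$ to most $\beta$, and $S$ is null.

(2) If $\kappa$ is not ineffable in $L$, apply (1) with $T=\kappa$. Since $\kappa$ is not null, $L\models\mathsf H(\kappa)$.

It remains to see that below an ineffable $\kappa$ some $\lambda$ satisfies $\mathsf H$. This is contained in [CH, Corollary 3.5]; here is the argument. Suppose not. For each inaccessible $\lambda<\kappa$, Lemma 1(b) gives a diagonal sentence $\varphi_\lambda$ over $V_\lambda$ that is true at $\lambda$ and false at all inaccessibles in some club $E_\lambda\subseteq\lambda$.

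View $\varphi_\lambda$ as a labelled tree of finite sequences from $\lambda$, storing the $n$th parameter $P$ of a leaf $s$ as $\{(s,n)\}\times P$. This codes $(\varphi_\lambda,E_\lambda)$ by a set $A_\lambda\subseteq V_\lambda$, in such a way that the truth value of $\varphi_\lambda$ at an inaccessible $\alpha\le\lambda$ depends only on $A_\lambda\cap V_\alpha$. The inaccessibles form an ineffable subset of $\kappa$, so $A_\lambda\cap V_\alpha=A_\alpha$ for some inaccessible $\alpha<\lambda$. Then $\alpha\in E_\lambda$ and $\varphi_\lambda$ is true at $\alpha$, a contradiction. ∎

## 4. The upper bound

A *$\Pi^1_1$ statement about* $(\alpha,<,A)$ says that $(\alpha,<,A,X)\models\psi$ for all $X\subseteq\alpha^n$. Here $\psi$ is first-order and $A$ is a finite tuple of relations on $\alpha$.

We use weak compactness of $\kappa$ only in the following standard form: $\kappa^{<\kappa}=\kappa>\omega$, and each true $\Pi^1_1$ statement about $(\kappa,<,A)$ is true about $(\alpha,<,A{\restriction}\alpha)$ for some regular uncountable $\alpha<\kappa$.

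### 4.1. Fast club forcing

For regular uncountable $\alpha$, let $\mathbb F_\alpha$ consist of the pairs $(\delta,C)$ with $\delta<\alpha$ and $C$ club in $\alpha$. Put
$$(\delta',C')\le(\delta,C)\iff \delta'\ge\delta,\quad C'\subseteq C,\quad C'\cap\delta=C\cap\delta .$$
The *stem* of $(\delta,C)$ is $C\cap\delta$. The following facts are immediate.

- $(\delta,C)$ and $(\delta',C')$ are compatible iff $C\cap\delta\subseteq C'$ and $C'\cap\delta'\subseteq C$. So conditions with equal stems are compatible, and $\mathbb F_\alpha$ is $\alpha^+$-cc if $\alpha^{<\alpha}=\alpha$.
- Fewer than $\alpha$ pairwise compatible conditions $(\delta_i,C_i)$ have the lower bound $(\sup\delta_i,\bigcap C_i)$, their *meet*. Its stem is the union of their stems.
- The intersection $D$ of the clubs occurring in a generic filter is a club, and $(\delta,C)$ forces $C\cap\delta\subseteq D\subseteq C$.

**Lemma 8.** *If $\kappa$ is weakly compact, then $\mathbb F_\kappa$ forces that no ground-model C-sequence $\langle C_\alpha:\alpha<\kappa\rangle$ is amenable.*

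*Proof.* We show that, for stationarily many $\alpha$, there is $\delta<\alpha$ with $D\cap(\delta,\alpha)\subseteq C_\alpha$. By Fodor's lemma a tail of $D$ then captures a stationary set.

Let $p=(\delta,C)$ force that $\dot E$ is club. For each $i<\kappa$, choose a family $\{a_{i,k}:k<\kappa\}$ predense below $p$, and ordinals $e_{i,k}>i$, such that $a_{i,k}\Vdash e_{i,k}\in\dot E$.

If $q=(\delta',C')$ and $\delta'<\alpha=\sup(C'\cap\alpha)$, put $q|\alpha=(\delta',C'\cap\alpha)$. This operation preserves both compatibility and incompatibility. Predensity of all the families is a $\Pi^1_1$ statement about relations coding them and $p$. So there is a regular uncountable $\alpha<\kappa$ such that:

- $p|\alpha$ and $a_{i,k}|\alpha$ are defined and $e_{i,k}<\alpha$, for all $i,k<\alpha$;
- for each $i<\alpha$, the family $\{a_{i,k}|\alpha:k<\alpha\}$ is predense below $p|\alpha$ in $\mathbb F_\alpha$.

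Obtain $p'\le p$ by removing from $C$ the points of $(\delta,\alpha)\setminus C_\alpha$. In $\mathbb F_\alpha$, build a descending sequence $\langle r_i:i<\alpha\rangle$ below $p'|\alpha$ such that $r_{i+1}\le a_{i,k(i)}|\alpha$ for some $k(i)<\alpha$.

Then $p'$ and the $a_{i,k(i)}$, $i<\alpha$, are pairwise compatible in $\mathbb F_\kappa$. Their meet forces $D\cap(\delta,\alpha)\subseteq C_\alpha$. It also forces $\alpha\in\dot E$, since the $e_{i,k(i)}$ are cofinal in $\alpha$. ∎

**Lemma 9** (folklore). *For regular uncountable $\alpha$, every ${<}\alpha$-closed forcing preserves true $\Pi^1_1$ statements about $(\alpha,<,A)$. In particular, it preserves stationary subsets of $\alpha$.*

*Proof.* Suppose a condition forces $(\alpha,<,A,\dot X)\models\neg\psi$. Take names for Skolem functions witnessing this. Build a descending $\alpha$-sequence deciding all values of $\dot X$ and of these functions. The decided structure lies in the ground model. It satisfies the universal Skolem form of $\neg\psi$, since each instance involves only finitely many values. ∎

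### 4.2. The iteration

Assume $\mathsf H(\kappa)$. By Lemma 1(b), $\kappa$ is Mahlo. At each Mahlo $\alpha\le\kappa$ we force with $\mathbb F_\alpha$, $\alpha^+$ times.

Identify $(\delta,C)$ with the relation $\{\delta\}\times C$. An *$\alpha$-name* is a name consisting of at most $\alpha$ pairs $(\check t,p)$ with $t\in\alpha^n$. Over an $\alpha^+$-cc forcing, every name for a relation on $\alpha$ is forced to equal an $\alpha$-name.

For $\xi\le\kappa^+$, let $\mathbb P_\xi$ consist of the functions $p$ such that:

- $\operatorname{dom}p$ is a set of ordinals $\eta<\xi$ for which $|\eta|$ is Mahlo;
- $|\operatorname{dom}p\cap\gamma^+|<\gamma$ for every inaccessible $\gamma$;
- each $p(\eta)$ is an $|\eta|$-name over $\mathbb P_\eta$, forced by every condition to lie in $\mathbb F_{|\eta|}$.

Cardinalities and large cardinal properties in this definition are computed in $V$. Put $q\le p$ if $\operatorname{dom}q\supseteq\operatorname{dom}p$ and $q{\restriction}\eta\Vdash q(\eta)\le p(\eta)$ for all $\eta\in\operatorname{dom}p$. By induction, $\mathbb P_\gamma\subseteq V_\gamma$ and $\mathbb P_{\gamma^+}\subseteq H_{\gamma^+}$ for inaccessible $\gamma\le\kappa$.

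Write $G_\xi$ for a $\mathbb P_\xi$-generic filter. For $\xi\le\zeta$, the *tail* $\mathbb P_\zeta/G_\xi$ consists of the $p\in\mathbb P_\zeta$ with $p{\restriction}\xi\in G_\xi$. In it, $q$ extends $p$ if $r\cup q{\restriction}[\xi,\zeta)\le p$ for some $r\in G_\xi$. As usual, forcing with $\mathbb P_\zeta$ is the same as forcing with $\mathbb P_\xi$ and then with the tail [Ba, §5].

The next lemma is routine.

**Lemma 10.** *Let $\alpha\le\kappa$ be Mahlo.*

(a) *$\mathbb P_\alpha$ is $\alpha$-cc.*

(b) *For $\alpha\le\xi\le\zeta$, the tail $\mathbb P_\zeta/G_\xi$ is ${<}\alpha$-directed closed. Hence $\alpha^{<\alpha}=\alpha$ in $V[G_\zeta]$.*

(c) *For $\alpha\le\zeta\le\alpha^+$, $\mathbb P_\zeta$ is $\alpha^+$-cc.*

*Proof.* (a) Given $\langle p_\gamma:\gamma<\alpha\rangle$, Fodor's lemma makes $p_\gamma{\restriction}\gamma$ constant on a stationary set of inaccessibles. Take $\gamma<\gamma'$ in this set with $\operatorname{dom}p_\gamma\subseteq\gamma'$. Then $p_\gamma\cup p_{\gamma'}$ is a common extension. Since $|\mathbb P_\alpha|\le\alpha$, it also follows that $\alpha^{<\alpha}=\alpha$ in $V[G_\alpha]$.

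We prove (b) and (c) by induction on $\zeta$, for all $\alpha$ at once. So for each coordinate $\eta<\zeta$, we know that $\mathbb P_\eta$ is $|\eta|^+$-cc and keeps $|\eta|$ regular.

(b) We may assume $\xi<\zeta$. Let $K\in V[G_\xi]$ be a directed subset of the tail of size less than $\alpha$. By (a) and the closure of $\mathbb P_\xi/G_\alpha$, $K$ is contained in a set $Y\in V$ of fewer than $\alpha$ conditions. Let $r\in G_\xi$ force these facts about $\dot K$.

The set $S=\bigcup_{p\in Y}\operatorname{dom}p\setminus\xi$ satisfies the support requirement. For $\eta\in S$, let $q(\eta)$ name the meet of the $\eta$th coordinates of the members of $\dot K$ if these are pairwise compatible, and the trivial condition otherwise.

We show by induction on $\eta\in[\xi,\zeta]$ that $r'\cup q{\restriction}\eta\le p{\restriction}\eta$ whenever $r'\in\mathbb P_\xi$ extends $r$ and $p{\restriction}\xi$ and forces $p\in\dot K$. The initial and limit steps are immediate. If the claim holds at $\eta$, then any $G_\eta$ containing $r\cup q{\restriction}\eta$ contains $p{\restriction}\eta$ for all $p\in K$. By directedness the $\eta$th coordinates are then pairwise compatible, so $q(\eta)$ is their meet. This gives the claim at $\eta+1$. Thus $q$ is a lower bound of $K$.

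(c) By (a), it suffices to show that $\mathbb P_\zeta/G_\alpha$ is $\alpha^+$-cc. Work in $V[G_\alpha]$ and consider only coordinates $\eta\ge\alpha$. Call $p$ *settled* if $p{\restriction}\eta$ decides the stem of $p(\eta)$ for every $\eta\in\operatorname{dom}p$.

Given $p_0$, use (b) to choose $p_{n+1}\le p_n$ such that $p_{n+1}{\restriction}\eta$ decides the stem of $p_n(\eta)$ for all $\eta\in\operatorname{dom}p_n$. The coordinatewise meet of the $p_n$ is settled, because its stems are unions of decided stems. So settled conditions are dense.

Since $\alpha^{<\alpha}=\alpha$, the $\Delta$-system lemma shows that among any $\alpha^+$ settled conditions, two have equal stems at all common coordinates. Their coordinatewise meet is a common extension. ∎

### 4.3. Reflecting the iteration

Put
$$R_\xi=\{(\eta,q,p):\eta<\xi\text{ and }q\le p\text{ in }\mathbb P_\eta\},$$
so that $R_\xi=\bigcup_{\eta<\xi}R_{\eta+1}$.

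Let $\alpha\le\kappa$ be inaccessible and $\eta<\xi<\alpha^+$. For a fixed first-order $\psi$, consider the relation
$$p\Vdash_{\mathbb P_\eta}(\gamma,<,\sigma_1,\dots,\sigma_n)\models\psi,$$
where $\gamma\le\alpha$ and the $\sigma_i$ are $\gamma$-names. By the usual clauses for forcing, it is uniformly first-order definable over $(H_{\alpha^+},\in,R_\xi)$. Membership in $\mathbb F_\gamma$ and the order of $\mathbb F_\gamma$ are first-order properties of relations on $(\gamma,<)$. Also, $\xi$ is the least ordinal that is not a first coordinate in $R_\xi$. So the definition of $\mathbb P_\xi$ gives:

> $(\dagger)$ A single first-order formula defines $R_{\xi+1}$ over $(H_{\alpha^+},\in,R_\xi)$, for all inaccessible $\alpha\le\kappa$ and all $\xi<\alpha^+$.

**Lemma 11.** *Let $\kappa\le\theta<\kappa^+$ and $x\in H_{\kappa^+}$. There are a Mahlo $\alpha<\kappa$, an ordinal $\bar\theta\in[\alpha,\alpha^+)$, a transitive $N\prec(H_{\alpha^+},\in,R_{\bar\theta+1})$ of size $\alpha$, and an elementary embedding*
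$$j:N\to(H_{\kappa^+},\in,R_{\theta+1})$$
*such that $j{\restriction}\alpha=\mathrm{id}$, $j(\alpha)=\kappa$, $j(\bar\theta)=\theta$ and $x\in\operatorname{ran}j$.*

*Proof.* Let $\alpha$ range over the inaccessibles $\le\kappa$. Code elements of $H_{\alpha^+}$ in the usual way, by pointed well-founded extensional relations on subsets of $\alpha$. Being a code, and equality and membership between coded sets, are uniformly expressed by finite second-order formulas over $V_\alpha$. So is "$X$ codes $A$", for $A\subseteq V_\alpha$.

Call a family of sets $U_\alpha\subseteq H_{\alpha^+}$ *expressible* if some diagonal formula holds of $X$ at $\alpha$ exactly when $X$ codes a member of $U_\alpha$. In that case, by quantifying over codes, each first-order formula over $(H_{\alpha^+},\in,U_\alpha)$ translates into a diagonal formula.

Fix a bijection $b:\kappa\to\theta$. For $\zeta\le\theta$ let $\zeta_\alpha=\operatorname{otp}(b[\alpha]\cap\zeta)$. Then $\zeta_\alpha<\alpha^+$, $\zeta_\kappa=\zeta$, and
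$$R_{\zeta_\alpha}=\bigcup\{R_{b(i)_\alpha+1}: i<\alpha,\ b(i)<\zeta\}.$$
By induction on $\zeta\le\theta$, the families $\alpha\mapsto R_{\zeta_\alpha}$ and $\alpha\mapsto R_{\zeta_\alpha+1}$ are both expressible. For the first, express the displayed union by $\neg\triangle_i\neg$. For the second, use $(\dagger)$.

Choose a transitive $M\prec(H_{\kappa^+},\in,R_{\theta+1})$ of size $\kappa$ containing $\kappa$ and $x$. Choose an isomorphism $e:(\kappa,E,U)\to M$. Consider the assertion:

> $E{\restriction}\alpha$ is well-founded and extensional on $\alpha$, and its collapsing map is an elementary embedding of $(\alpha,E{\restriction}\alpha,U\cap\alpha)$ into $(H_{\alpha^+},\in,R_{\theta_\alpha+1})$.

This is a countable conjunction of first-order statements about $E{\restriction}\alpha$ and $U\cap\alpha$ over the latter structure. It is therefore expressed by a diagonal sentence, and it is true at $\kappa$.

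By Lemma 1(b), it is true at an inaccessible $\alpha<\kappa$ in the club where $e[\alpha]\prec M$, $e[\alpha]\cap\kappa=\alpha$, and $\kappa,x\in e[\alpha]$. Let $\pi$ be the collapsing map at $\alpha$. Put $N=\operatorname{ran}\pi$, $j=e\circ\pi^{-1}$ and $\bar\theta=\theta_\alpha$.

Then $j^{-1}$ is the transitive collapse of $e[\alpha]$, so $j{\restriction}\alpha=\mathrm{id}$ and $j(\alpha)=\kappa$. By elementarity, $j(\bar\theta)=\theta$, $\bar\theta\ge\alpha$, and $\alpha$ is Mahlo. ∎

**Lemma 12.** *For $\kappa\le\theta<\kappa^+$, $\mathbb P_\theta$ forces that $\kappa$ is weakly compact.*

*Proof.* By Lemma 10, $\kappa^{<\kappa}=\kappa$ is forced. Let $p$ force a $\Pi^1_1$ statement $\Phi$ about $(\kappa,<,\dot A)$, where $\dot A$ is a tuple of $\kappa$-names. It suffices to find a generic filter containing $p$ in whose extension $\Phi$ reflects.

Apply Lemma 11 with $x=(p,\dot A)$, and write $j(\bar p)=p$ and $j(\bar A)=\dot A$. By Lemma 10(c), to say that $\Phi$ is forced we need only quantify over $\kappa$-names for $\mathbb P_\theta$, and over $\alpha$-names for $\mathbb P_{\bar\theta}$. So by elementarity, $\bar p$ forces in $\mathbb P_{\bar\theta}$ that $\Phi$ holds about $(\alpha,<,\bar A)$.

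Since $\bar\theta<\kappa$, we have $\bar p\in\mathbb P_\kappa$. Take a generic $G_\kappa$ containing $\bar p$, and let $g=G_{\bar\theta}\cap N$. As $N$ is transitive, $g$ meets every maximal antichain of $\mathbb P_{\bar\theta}$ that belongs to $N$.

The set $g$ is directed. Indeed, let $r,s\in g$. By the $\alpha^+$-cc and elementarity, $N$ contains a maximal antichain each of whose members either extends both $r$ and $s$ or is incompatible with one of them. Its member in $g$ extends both.

The map $j$ fixes $N\cap V_\alpha$ pointwise, since $\alpha$ is inaccessible and is its critical point. So for $r\in g$,
$$j(r){\restriction}\kappa=j(r{\restriction}\alpha)=r{\restriction}\alpha\in G_\kappa .$$
Thus $j[g]\in V[G_\kappa]$ is a directed subset of $\mathbb P_\theta/G_\kappa$ of size less than $\kappa$. By Lemma 10(b) it has a lower bound. Forcing below that bound, extend $G_\kappa$ to a generic $G_\theta\supseteq j[g]$. In particular, $p\in G_\theta$.

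Let $A=\dot A^{G_\theta}$. For each tuple $t$ from $\alpha$, $N$ contains a maximal antichain deciding whether $t$ belongs to a given relation in $\bar A$. So some $r\in g$ decides this, and $j(r)\in G_\theta$ makes the same decision about $\dot A$. Hence $A{\restriction}\alpha=\bar A^{G_{\bar\theta}}$.

Therefore $\Phi$ holds about $(\alpha,<,A{\restriction}\alpha)$ in $V[G_{\bar\theta}]$. By Lemmas 9 and 10(b) it still holds in $V[G_\theta]$, where $\alpha$ is regular and uncountable. ∎

**Proof of Theorem B.** Force with $\mathbb P_{\kappa^+}$. By Lemma 10, $\kappa^{<\kappa}=\kappa$ in the extension, and every relation on $\kappa$ there has a $\kappa$-name. Such a name mentions at most $\kappa$ conditions, so the relation lies in $V[G_\theta]$ for some $\theta\in[\kappa,\kappa^+)$.

In particular, any C-sequence on $\kappa$ lies in some such $V[G_\theta]$. There $\kappa$ is weakly compact by Lemma 12, and the next step of the iteration is $\mathbb F_\kappa$. By Lemma 8, in $V[G_{\theta+1}]$ some club captures a stationary set of indices. This set remains stationary in the final model, by Lemmas 9 and 10(b). Hence $\mathsf{NAC}(\kappa)$ holds there.

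Finally, a $\Pi^1_1$ statement about $(\kappa,<,A)$ that is true in the final model is true in some $V[G_\theta]$ containing $A$. There it reflects to a regular uncountable $\alpha<\kappa$, and the tail adds no subsets of $\alpha$. So $\kappa$ remains weakly compact. ∎

Theorems A(2) and B give the two directions of the Main Theorem.

## References

[Ba] J. E. Baumgartner, *Iterated forcing*, in Surveys in Set Theory, London Math. Soc. Lecture Note Ser. 87, Cambridge University Press, 1983, 1–59.

[BW] H. Brickhill and P. D. Welch, *Generalisations of stationarity, closed and unboundedness, and of Jensen's □*, arXiv:1908.05920.

[BZ] O. Ben-Neria and J. Zhang, *Compactness and guessing principles in the Radin extensions*, arXiv:2105.01037.

[C] B. Cody, *Higher indescribability and derived topologies*, arXiv:2102.09598.

[CH] B. Cody and P. Holy, *Ideal operators and higher indescribability*, arXiv:2105.01776.

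[F] G. Fernandes, *The consistency strength of the failure of amenable C-sequences*, arXiv:2610.09086.

[HLN] P. Holy, P. Lücke and A. Njegomir, *Small embedding characterizations for large cardinals*, arXiv:1708.06103.

[IR] T. Inamdar and A. Rinot, *Was Ulam right? I: Basic theory and subnormal ideals*, arXiv:2107.05136.

[Jec] T. Jech, *Set Theory*, third millennium edition, Springer, 2003.

[Jen] R. B. Jensen, *The fine structure of the constructible hierarchy*, Ann. Math. Logic 4 (1972), 229–308.
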